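\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ls}{\lesssim}
\newcommand{\dM}{\dot M^s_{p,q}}
\newcommand{\dN}{\dot N^s_{p,q}}
\newcommand{\dA}{\dot A^s_{p,q}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}

\title{\bf A Short Proof of the Optimal Embeddings for Triebel--Lizorkin
and Besov Spaces on Quasi-Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarado, Yang, and Yuan showed that, on a uniformly perfect quasi-metric
measure space, a lower Ahlfors bound on the measure is equivalent to each of
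the Sobolev, Sobolev--Poincar\'e, Trudinger, and Morrey inequalities for
Haj\l asz--Triebel--Lizorkin and Haj\l asz--Besov spaces, in an optimal range
of the smoothness. We give a short proof of this theorem in full generality.
All four inequalities come from sampling the function at one point in each of
a family of concentric balls. Each converse comes from testing the inequality
on a single cut-off function, with no iteration. The same two tools prove the
doubling and the global versions of the theorem, the latter without the
hypothesis that the space be bounded or the measure doubling.
\end{abstract}

\tableofcontents

\section{Introduction}

A domain $\Omega\subset\rr^n$ can support the Sobolev embedding of
$W^{1,p}(\Omega)$ only if it fills a fixed proportion of each small ball
centered in it \cite{HKT08}. For the Sobolev spaces $M^{1,p}$ on a metric
measure space, the corresponding condition is $\mu(B(x,r))\ge\kappa r^Q$.
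Haj\l asz \cite{H96,H03} proved that this bound implies the embedding theorems,
and Alvarado, G\'orka, and Haj\l asz \cite{AGH20} proved the converse.
Alvarado, Yang, and Yuan \cite{AYY} extended the equivalence to quasi-metric
spaces and to the Haj\l asz--Triebel--Lizorkin spaces $\dM$ and
Haj\l asz--Besov spaces $\dN$ of \cite{KYZ11}, with an optimal range of $s$.
The aim of this article is to give a simpler proof of their result.

Let $X$ be a set with at least two points. A \emph{quasi-metric} on $X$ is a
function $\rho\colon X\times X\to[0,\infty)$ that vanishes exactly on the
diagonal and satisfies
\[
\rho(y,x)\le\widetilde C_\rho\,\rho(x,y),\qquad
\rho(x,y)\le C_\rho\max\{\rho(x,z),\rho(z,y)\},\qquad\forall\,x,y,z\in X,
\]
where $\widetilde C_\rho,C_\rho\in[1,\infty)$ denote the least possible
constants. Put $B(x,r):=\{y\in X:\rho(x,y)<r\}$. We call $(X,\rho,\mu)$ a
\emph{quasi-metric measure space} if $\mu$ is a Borel measure for which every
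ball is measurable and has positive finite measure. The space is
\emph{uniformly perfect} if there is a $\lambda\in(0,1)$ such that
$B(x,r)\setminus B(x,\lambda r)\ne\emptyset$ whenever $B(x,r)\neq X$. A ball
is \emph{admissible} if its radius is finite and at most $\diam X$.

The range of $s$ is governed by the index
\[
\ind(X,\rho):=\sup_{\varrho\approx\rho}(\log_2C_\varrho)^{-1}\in(0,\infty]
\]
of \cite{MMMM13}, where $\varrho$ runs over the quasi-metrics pointwise
comparable to $\rho$. As in \cite{AYY}, $s\preceq_q\ind(X,\rho)$ means that
either $s<\ind(X,\rho)$, or else $q=\infty$, $s=\ind(X,\rho)$, and the
supremum is attained.

In the three theorems below, $s,Q\in(0,\infty)$ and $q\in(0,\infty]$ are
fixed, $p^*:=Qp/(Q-sp)$ when $sp<Q$, and $\dA$ stands either for $\dM$
throughout or for $\dN$ throughout. In the Besov case only exponents $p\ge q$
are considered, and a statement for which no such exponent exists is dropped
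from the list. All constants are independent of the balls and of $u$. The main
result is \cite[Theorem 1.1]{AYY}.

\begin{theorem}\label{main}
Let $(X,\rho,\mu)$ be a uniformly perfect quasi-metric measure space,
$\sigma\in[C_\rho,\infty)$, and $s\preceq_q\ind(X,\rho)$. The following are
equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item There is a $\kappa>0$ such that $\mu(B)\ge\kappa r^Q$ for every
admissible ball $B$ of radius $r$.
\item For some $p\in(0,Q/s)$, every admissible ball $B$ of radius $r$, and
every $u\in\dA(\sigma B)$,
\[
\Big(\fint_B|u|^{p^*}d\mu\Big)^{1/p^*}\le
Cr^{-Q/p}\big[r^s\|u\|_{\dA(\sigma B)}+\|u\|_{L^p(\sigma B)}\big].
\]
\item For some $p\in(0,Q/s)$, every admissible ball $B$ of radius $r$, and
every $u\in\dA(\sigma B)$,
\[
\inf_{\gamma\in\rr}\Big(\fint_B|u-\gamma|^{p^*}d\mu\Big)^{1/p^*}\le
Cr^{s-Q/p}\|u\|_{\dA(\sigma B)}.
\]
\item For $p=Q/s$, some $c_1,c_2,\omega>0$, every admissible ball $B$, and
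every $u$ with $0<\|u\|_{\dA(\sigma B)}<\infty$,
\[
\fint_B\exp\bigg[\Big(c_1\frac{|u-u_B|}{\|u\|_{\dA(\sigma B)}}\Big)^\omega
\bigg]d\mu\le c_2.
\]
\item For some $p\in(Q/s,\infty)$, every $u\in\dA(X)$ has a representative
$\tilde u$ with
\[
|\tilde u(x)-\tilde u(y)|\le C\rho(x,y)^{s-Q/p}\|u\|_{\dA(X)},
\qquad\forall\,x,y\in X.
\]
\end{enumerate}
\end{theorem}

The same tools prove the two companion results,
\cite[Theorems 1.2 and 1.4]{AYY}.

\begin{theorem}\label{doubling}
Under the hypotheses of Theorem~\ref{main}, the following are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item There is a $\kappa>0$ such that
$\mu(B(x,r))\ge\kappa(r/R)^Q\mu(B(y,R))$ whenever $B(x,r)\subset B(y,R)$ and
$0<r\le R<\infty$.
\item For some $p\in(0,Q/s)$, every ball $B$ of radius $r$, and every
$u\in\dA(\sigma B)$,
\[
\|u\|_{L^{p^*}(B)}\le C\mu(\sigma B)^{-s/Q}
\big[r^s\|u\|_{\dA(\sigma B)}+\|u\|_{L^p(\sigma B)}\big].
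\]
\item For some $p\in(0,Q/s)$, every ball $B$ of radius $r$, and every
$u\in\dA(\sigma B)$,
\[
\inf_{\gamma\in\rr}\|u-\gamma\|_{L^{p^*}(B)}\le
C\mu(\sigma B)^{-s/Q}r^s\|u\|_{\dA(\sigma B)}.
\]
\item For some $p\in(Q/s,\infty)$ and every ball $B$ of radius $r$, every
$u\in\dA(\sigma B)$ has a representative $\tilde u$ on $B$ with
\[
|\tilde u(x)-\tilde u(y)|\le C\rho(x,y)^{s-Q/p}r^{Q/p}\mu(\sigma B)^{-1/p}
\|u\|_{\dA(\sigma B)},\qquad\forall\,x,y\in B.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{global}
Let $(X,\rho,\mu)$ be a quasi-metric measure space and
$s\preceq_q\ind(X,\rho)$. Statements {\rm(a)} and {\rm(b)} below are
equivalent. If $X$ is uniformly perfect, then all five are equivalent.
\begin{enumerate}[label=\rm(\alph*)]
\item Statement {\rm(a)} of Theorem~\ref{main} holds.
\item For some $p\in(0,Q/s)$ and every $u\in\dA(X)\cap L^p(X)$, with
$\infty^{-s}:=0$,
\[
\|u\|_{L^{p^*}(X)}\le C\big[\|u\|_{\dA(X)}+(\diam X)^{-s}\|u\|_{L^p(X)}\big].
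\]
\item For some $p\in(0,Q/s)$ and every $u\in\dA(X)$,
$\ \inf_{\gamma\in\rr}\|u-\gamma\|_{L^{p^*}(X)}\le C\|u\|_{\dA(X)}$.
\item Statement {\rm(d)} of Theorem~\ref{main} holds with $X$ in place of
$\sigma B$.
\item Statement {\rm(e)} of Theorem~\ref{main} holds.
\end{enumerate}
\end{theorem}

\begin{remark}
We also obtain the refinements noted in \cite{AYY}. In each theorem, (a)
implies the other statements for \emph{every} $p$ in the relevant range, with
$\omega=1$, and this uses neither uniform perfectness nor the restriction on
$s$. The converses hold for all $\sigma\ge1$ and do not need $q\le p$, and the
implication from (b) to (a) does not need uniform perfectness. In \cite{AYY},
Theorem~\ref{global} has the extra hypothesis that $X$ is bounded or $\mu$ is
$Q$-doubling. We have written the condition $u\in L^p(X)$ explicitly in its
part (b), since otherwise constants would be counterexamples when $X$ is
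unbounded.
\end{remark}

We now compare the proof with earlier ones. In \cite{H03,AGH20,AYY} the
embeddings rest on a chain of points that descends through the level sets of a
gradient $g$. The chain is built by induction, its balls have moving centers,
and a carefully chosen lowest level keeps it inside $\sigma B$. We instead keep
the center $x$ fixed and choose, independently for each $r$, a point of
$B(x,r)$ at which $g$ is small. Level sets, induction, and metrization are then
not needed, and the localization is automatic. The embeddings follow by summing
one geometric series.

For the converse, \cite{AGH20,AYY} use a radius that halves the measure of a
ball, a recentering lemma, a reduction to balls whose halving radius is large,
an infinite sequence of bump functions, and an iteration lemma that originates
in \cite{KMR15}. The same iteration lemma appears in the variable exponent
theory of \cite{ADGK26}. We replace all of this by Theorem~\ref{test}, which
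mentions no embedding and attaches one function to each ball. Inserting that
function into any of the inequalities gives the lower bound at once.

A different route, through oscillation inequalities for decreasing
rearrangements, is due to Mart\'in and Ortiz \cite{MO21} and Mart\'in
\cite{M26}. The latter also needs no doubling and no iteration. It treats
global inequalities on metric spaces with a nonatomic measure of infinite mass,
and so overlaps with Theorem~\ref{global} rather than with the local
Theorem~\ref{main}. For recent work on the Trudinger inequality see
\cite{ADH26}; we do not pursue the best $\omega$.

Several ingredients are borrowed. Locating points where $g$ is small by means
of the lower measure bound is Haj\l asz's idea \cite{H96,H03}. Telescoping over
concentric balls goes back to Campanato \cite{C63}, and choosing the radius
according to the point is Hedberg's device \cite{He72}, used here without a
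maximal function. The cut-off estimate of Lemma~\ref{cutoff} is that of
\cite[Lemma 4.4]{AYY} (see also \cite{HIT16}), and we reprove it. The nested
radii in Theorem~\ref{test} come from \cite{KMR15,AGH20}, and passing to a
scale at which the measure happens to double is a standard step in non-doubling
harmonic analysis \cite{T01}. The only result we use without proof is Frink's
metrization lemma, on which the earlier proof also relies in a refined form.

Section~\ref{s2} fixes the setting. Section~\ref{s3} derives the embeddings
from the measure conditions, and Section~\ref{s4} proves the converses.

As for notation, $f\ls g$ means $f\le Cg$ with $C$ depending only on the fixed
parameters, and $f\approx g$ means $f\ls g\ls f$. We write
$\sigma B(x,r):=B(x,\sigma r)$ and $u_E:=\fint_Eu\,d\mu:=\mu(E)^{-1}\int_Eu\,d\mu$.
The indicator function of $E$ is $\mathbf 1_E$.

\section{Preliminaries}\label{s2}

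\subsection{The Underlying Space}

Put $K:=C_\rho\widetilde C_\rho$. Directly from the definition of a
quasi-metric, a ball $B$ of radius $R$ satisfies
\begin{equation}\label{balls}
\diam B\le KR,\qquad\text{and}\qquad
B(x,r)\subset\sigma B\quad\text{if }x\in B,\ r\le R,\ \sigma\ge C_\rho.
\end{equation}
A set is open if it contains a ball around each of its points, and Borel sets
refer to this topology.

Frink's lemma \cite{F37} (see also \cite{S06}) reads as follows: \emph{if
$\delta$ is a symmetric quasi-metric with $C_\delta\le2$, then there is a
metric $d$ with $\delta/4\le d\le\delta$.} The condition on $s$ enters only
through the following consequence.

\begin{lemma}\label{metric}
If $s\preceq_q\ind(X,\rho)$, then there are $\alpha\in[s,\infty)$, with
$\alpha>s$ when $q<\infty$, a metric $d$ on $X$, and $M\ge1$ such that
$M^{-1}\rho^\alpha\le d\le M\rho^\alpha$.
\end{lemma}

\begin{proof}
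By hypothesis there are such an $\alpha$ and a $\varrho\approx\rho$ with
$C_\varrho^\alpha\le2$. Apply Frink's lemma to
$\delta(x,y):=\max\{\varrho(x,y),\varrho(y,x)\}^\alpha$, for which
$C_\delta\le C_\varrho^\alpha$.
\end{proof}

The $d$-balls $B_d(z,t)$ are open. Each contains a $\rho$-ball and lies in one,
so it has positive finite measure.

\subsection{Triebel--Lizorkin and Besov Spaces}

Let $\Omega\subset X$ and $u\colon\Omega\to\rr$ be measurable. A measurable
$g\ge0$ is an \emph{$s$-gradient} of $u$ on $\Omega$ if, for some null set $N$,
\begin{equation}\label{grad}
|u(x)-u(y)|\le\rho(x,y)^s[g(x)+g(y)],\qquad\forall\,x,y\in\Omega\setminus N.
\end{equation}
A sequence $\{g_k\}_{k\in\zz}$ of nonnegative measurable functions is a
\emph{fractional $s$-gradient} of $u$ if \eqref{grad} holds with $g_k$ in place
of $g$ whenever $2^{-k-1}\le\rho(x,y)<2^{-k}$. Following \cite{KYZ11}, set
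\[
\|u\|_{\dM(\Omega)}:=\inf\big\|\,\|\{g_k\}_k\|_{\ell^q}\big\|_{L^p(\Omega)},
\qquad
\|u\|_{\dN(\Omega)}:=\inf\big\|\{\|g_k\|_{L^p(\Omega)}\}_k\big\|_{\ell^q},
\]
with the infima taken over all fractional $s$-gradients. The spaces
$\dM(\Omega)$ and $\dN(\Omega)$ consist of the $u$ for which these quantities
are finite. Neither quantity increases when $\Omega$ is replaced by a subset.

\begin{lemma}\label{reduce}
Let $u\in\dA(\Omega)$, with $q\le p$ in the Besov case. Then $u$ has an
$s$-gradient $g$ with $\|g\|_{L^p(\Omega)}\le2\|u\|_{\dA(\Omega)}$.
\end{lemma}

\begin{proof}
If $\{g_k\}$ is a fractional $s$-gradient, then $g:=\sup_kg_k$ is an
$s$-gradient. We have $g\le\|\{g_k\}\|_{\ell^q}$ pointwise and, if $q\le p$,
also
$\|g\|_{L^p}\le(\sum_k\|g_k\|_{L^p}^p)^{1/p}\le(\sum_k\|g_k\|_{L^p}^q)^{1/q}$.
This suffices when $\|u\|_{\dA(\Omega)}>0$. Otherwise it gives $s$-gradients
$g^{(n)}$ with $\sum_n\|g^{(n)}\|_{L^p}^p<\infty$. These tend to $0$ almost
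everywhere, so $u$ is constant almost everywhere and $g=0$ will do.
\end{proof}

\section{Embedding Theorems}\label{s3}

In this section $S=\Omega=X$ and $R=\diam X$, or else $S$ is a ball of radius
$R$ and $\Omega=\sigma S$ with $\sigma\ge C_\rho$. In both cases, by
\eqref{balls}, $\diam S\le KR$, and $B(x,r)\subset\Omega$ for $x\in S$ and
$r\le R$.

\begin{theorem}\label{embed}
Let $s,p,Q,b\in(0,\infty)$, and assume that
\begin{equation}\label{lower}
\mu(B(x,r))\ge br^Q\qquad\text{for all }x\in S\text{ and all finite }r\in(0,R].
\end{equation}
Let $g$ be an $s$-gradient of $u$ on $\Omega$ with
$G:=b^{-1/p}\|g\|_{L^p(\Omega)}\in(0,\infty)$. Then the following hold, with
constants depending only on $K$, $s$, $p$, and $Q$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $sp<Q$ and $R<\infty$, then there is a $\gamma\in\rr$ such that
\begin{align}
\Big(\fint_S|u-\gamma|^{p^*}d\mu\Big)^{1/p^*}&\ls GR^{s-Q/p},\label{poin}\\
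\Big(\fint_S|u|^{p^*}d\mu\Big)^{1/p^*}
&\ls GR^{s-Q/p}+(bR^Q)^{-1/p}\|u\|_{L^p(S)}.\label{sob}
\end{align}
\item If $sp=Q$ and $R<\infty$, then $u\in L^1(S)$ and
$\fint_S\exp(c|u-u_S|/G)\,d\mu\le2e^4$ for some constant $c>0$.
\item If $sp>Q$, then $u$ has a representative $\tilde u$ on $S$ with
$|\tilde u(x)-\tilde u(z)|\ls G\rho(x,z)^{s-Q/p}$ for all $x,z\in S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta:=s-Q/p$. Let $N$ be a null set as in \eqref{grad}, enlarged so that
$g$ is finite off $N$. A function cannot exceed its mean almost everywhere, and
by \eqref{lower} the mean of $g^p$ over $B(x,r)$ is at most $G^pr^{-Q}$. So for
each $x\in S$ and each finite $r\in(0,R]$ we can pick a point
\[
y(x,r)\in B(x,r)\setminus N\qquad\text{with}\qquad g(y(x,r))\le Gr^{-Q/p}.
\]
Set $u_r(x):=u(y(x,r))$. No measurability of $u_r$ will be needed. Inequality
\eqref{grad} gives
\begin{align}
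|u(x)-u_r(x)|&\le r^sg(x)+Gr^\beta&&\text{if }x\in S\setminus N,\label{near}\\
|u_r(x)-u_t(z)|&\ls Gr^\beta
&&\text{if }x,z\in S,\ \rho(x,z)\le Kr,\ r/2\le t\le r,\label{step}
\end{align}
because in the second line $\rho(y(x,r),y(z,t))\le K^3r$. The rest of the proof
uses only these two estimates.

\smallskip
\emph{A pointwise bound.} Let $R<\infty$. Fix $x_0\in S$ and put
\[
\gamma:=u_R(x_0),\qquad H:=1+R^Q(g/G)^p.
\]
Since $S$ contains a ball of radius $R$ centered in $S$, we have
$\mu(S)\ge bR^Q$, and therefore
\begin{equation}\label{H}
\fint_SH\,d\mu\le1+\frac{bR^Q}{\mu(S)}\le2.
\end{equation}
Given $x\in S\setminus N$, let $j\ge0$ be the least integer with
$2^{jQ}\ge H(x)$. Then $2^{jQ}\le2^QH(x)$, and $r:=2^{-j}R$ satisfies
$g(x)\le Gr^{-Q/p}$. We pass from $u(x)$ to $u_r(x)$ by \eqref{near}, and then
to $u_{2r}(x),\dots,u_R(x),u_R(x_0)$ by \eqref{step}. This gives
\begin{equation}\label{pointwise}
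|u(x)-\gamma|\ls GR^\beta\sum_{i=0}^j2^{-i\beta}.
\end{equation}

\emph{Proof of} (i). Here $-\beta=Q/p^*>0$, so the sum in \eqref{pointwise} is
$\ls2^{jQ/p^*}\ls H(x)^{1/p^*}$. Hence \eqref{poin} follows from \eqref{H}.
Since $p<p^*$, H\"older's inequality gives
\[
|\gamma|\ls\Big(\fint_S|u-\gamma|^pd\mu\Big)^{1/p}
+\Big(\fint_S|u|^pd\mu\Big)^{1/p}
\ls GR^\beta+(bR^Q)^{-1/p}\|u\|_{L^p(S)},
\]
and this together with \eqref{poin} yields \eqref{sob}.

\smallskip
\emph{Proof of} (ii). Here $\beta=0$ and the sum equals $j+1$, so
$|u-\gamma|\le CG(1+\log H)$ almost everywhere in $S$. As $\log H\le H$,
\eqref{H} shows that $u\in L^1(S)$ and $|u_S-\gamma|\le3CG$. Thus
$\exp(|u-u_S|/(CG))\le e^4H$, and we apply \eqref{H} again.

\smallskip
\emph{Proof of} (iii). Here $\beta>0$, and $R$ may be infinite. Summing
\eqref{step} over dyadic scales gives $|u_t(x)-u_r(x)|\ls Gr^\beta$ for all
$t\le r$. So $\tilde u(x):=\lim_{t\to0}u_t(x)$ exists for every $x\in S$, and
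$|\tilde u(x)-u_r(x)|\ls Gr^\beta$. By \eqref{near}, $\tilde u=u$ on
$S\setminus N$. For distinct $x,z\in S$, take $r:=\rho(x,z)/K\le R$. By
\eqref{step},
\[
|\tilde u(x)-\tilde u(z)|\le|\tilde u(x)-u_r(x)|+|u_r(x)-u_r(z)|
+|u_r(z)-\tilde u(z)|\ls Gr^\beta.\qedhere
\]
\end{proof}

In the next three proofs $g$ is the gradient given by Lemma~\ref{reduce}. If
$g=0$ almost everywhere, then $u$ is constant almost everywhere and we may
replace $g$ by an arbitrarily small positive function in $L^p$, or check the
claims directly. So we assume $G>0$.

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)--(e)} in Theorem~\ref{main}]
Condition \eqref{lower} holds with $b=\kappa$, both when $S$ is an admissible
ball and when $S=X$. With $S=B$, the estimates \eqref{sob}, \eqref{poin}, and
Theorem~\ref{embed}(ii) give (b), (c), and (d) with $\omega=1$. With $S=X$,
Theorem~\ref{embed}(iii) gives (e).
\end{proof}

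\begin{proof}[Proof that {\rm(a)} implies {\rm(b)--(d)} in Theorem~\ref{doubling}]
Take $S=B$, of radius $r$. By \eqref{balls}, condition \eqref{lower} holds with
$b=\kappa\mu(\sigma B)(\sigma r)^{-Q}$. Then Theorem~\ref{embed}(iii) gives
(d). To obtain (b) and (c), multiply \eqref{sob} and \eqref{poin} by
$\mu(B)^{1/p^*}\le\mu(\sigma B)^{1/p-s/Q}$.
\end{proof}

\begin{proof}[Proof that {\rm(a)} implies {\rm(b)--(e)} in Theorem~\ref{global}]
Statements (d) and (e) follow from the corresponding local statements just
proved, which did not use uniform perfectness. For (b) and (c), take $S=X$ and
$b=\kappa$. If $X$ is bounded, then $\mu(X)<\infty$, and \eqref{sob} and
\eqref{poin} are the required estimates.

Let $X$ be unbounded. Since $\beta=-Q/p^*<0$, summing \eqref{step} gives
$|u_t(x)-u_r(x)|\ls Gr^\beta$ for all $t\ge r$. So $u_t(x)$ has a limit
$\gamma$ as $t\to\infty$, and by \eqref{step} this limit does not depend on
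$x$. With \eqref{near} we get
\[
|u(x)-\gamma|\ls r^sg(x)+Gr^\beta,\qquad\forall\,x\in X\setminus N,\ r>0.
\]
Choose $r$ with $g(x)=Gr^{-Q/p}$, or let $r\to\infty$ if $g(x)=0$. This gives
$|u-\gamma|^{p^*}\ls G^{p^*-p}g^p$ almost everywhere, and integration yields
(c). If also $u\in L^p(X)$, then $\gamma=0$ because $\mu(X)=\infty$, and (b)
follows.
\end{proof}

\section{From Embeddings to Lower Bounds for the Measure}\label{s4}

Throughout this section $s\preceq_q\ind(X,\rho)$, and $\alpha$, $d$, $M$ are as
in Lemma~\ref{metric}. The symbol $\dA$ denotes either space, with no relation
between $p$ and $q$.

\subsection{The Test Function}

\begin{lemma}\label{cutoff}
Let $z\in X$ and $t,w>0$, and put
$u(y):=\min\{1,\max\{0,t-d(z,y)\}/w\}$. Then
\[
\|u\|_{\dA(X)}\ls w^{-s/\alpha}\mu(B_d(z,t))^{1/p}.
\]
\end{lemma}

\begin{proof}
With $D:=B_d(z,t)$, we have
$|u(y)-u(y')|\le\min\{1,d(y,y')/w\}[\mathbf 1_D(y)+\mathbf 1_D(y')]$. Put
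$\ell:=w^{1/\alpha}$. If $2^{-k-1}\le\rho(y,y')<2^{-k}$, then
\[
\frac{\min\{1,d(y,y')/w\}}{\rho(y,y')^s}\le
c_k:=2^sM\ell^{-s}\min\{(2^k\ell)^s,(2^k\ell)^{s-\alpha}\}.
\]
So $\{c_k\mathbf 1_D\}_k$ is a fractional $s$-gradient of $u$, and both of its
mixed norms equal $\|\{c_k\}\|_{\ell^q}\,\mu(D)^{1/p}$. If $\alpha>s$, two
geometric series give $\|\{c_k\}\|_{\ell^q}\ls\ell^{-s}$. If $\alpha=s$, then
$q=\infty$ and the same bound is immediate.
\end{proof}

In the next theorem the set on which $u=1$ may be a very small part of $B$. The
point is that the norm of $u$ is then correspondingly small.

\begin{theorem}\label{test}
Let $p\in(0,\infty)$ and $\eta\in[0,1/p)$. For every admissible ball $B$ of
radius $r$ there are a Borel function $u\colon X\to[0,1]$ and a Borel set
$E\subset B$ such that $u=1$ on $E$, $\tau:=\mu(E)/\mu(B)>0$, and
\begin{equation}\label{key}
r^s\|u\|_{\dA(X)}+\|u\|_{L^p(X)}\ls\mu(B)^{1/p}\tau^\eta,
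\end{equation}
with a constant independent of $B$. If $X$ is uniformly perfect, we can also
arrange that $u=0$ on a Borel set $F\subset B$ with $\mu(F)\ge\mu(E)$, and that
$\|u\|_{\dA(B)}>0$.
\end{theorem}

\begin{proof}
\emph{Step 1: a metric ball $D=B_d(z,2a)\subset B$ with $a\approx r^\alpha$.}
Let $x$ be the center of $B$. Then $B_d(x,r^\alpha/M)\subset B$, and in the
general case we take this ball as $D$.

If $X$ is uniformly perfect, fix $\varepsilon\in(0,1/K)$ with
$\varepsilon^\alpha\le1/(2M^2)$. By \eqref{balls},
$\diam B(x,\varepsilon r)<r\le\diam X$, so $B(x,\varepsilon r)\ne X$. Hence
there is an $x'$ with $\lambda\varepsilon r\le\rho(x,x')<\varepsilon r$. The
number $a:=d(x,x')/4$ satisfies $a\approx r^\alpha$ and $4a\le r^\alpha/(2M)$.
The balls $B_d(x,2a)$ and $B_d(x',2a)$ are therefore disjoint subsets of
$B_d(x,r^\alpha/M)\subset B$. Name them $D$ and $F$ so that $\mu(D)\le\mu(F)$.

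\smallskip
\emph{Step 2: the choice of scale.} Define $L>0$ by $1/L=1/p-\eta$, and for
integers $j\ge0$ put
\[
t_j:=(1+2^{-j})a,\qquad m_j:=\mu(B_d(z,t_j)).
\]
Since $m_j\ge\mu(B_d(z,a))>0$, the sequence $2^{jL}m_j$ tends to infinity. Fix
an index $j$ at which it is smallest. Comparison with the indices $j+1$ and $0$
gives
\begin{equation}\label{scale}
m_j\le2^Lm_{j+1}\qquad\text{and}\qquad2^{jL}m_j\le m_0\le\mu(B).
\end{equation}
Let $u$ be the function of Lemma~\ref{cutoff} with $t:=t_j$ and
$w:=t_j-t_{j+1}=2^{-j-1}a$. It equals $1$ on $E:=B_d(z,t_{j+1})$ and vanishes
off $B_d(z,t_j)\subset D$. Since $r^sw^{-s/\alpha}\approx2^{js/\alpha}\le2^j$,
Lemma~\ref{cutoff} and \eqref{scale} yield
\[
r^s\|u\|_{\dA(X)}+\|u\|_{L^p(X)}\ls2^jm_j^{1/p}
\le\Big(\frac{\mu(B)}{m_j}\Big)^{1/L}m_j^{1/p}
=\mu(B)^{1/p}\Big(\frac{m_j}{\mu(B)}\Big)^\eta
\ls\mu(B)^{1/p}\tau^\eta.
\]
This is \eqref{key}. In the uniformly perfect case, $u=0$ on $F$ and
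$\mu(F)\ge\mu(D)\ge\mu(E)$.

\smallskip
\emph{Step 3: positivity of the seminorm in the uniformly perfect case.} For
$y\in E$ and $y'\in F$ we have $d(y,y')\ge a/2$ and $\rho(y,y')\le Kr$. So such
pairs involve only a fixed finite set $I$ of dyadic indices $k$. Let $\{g_k\}$
be any fractional $s$-gradient of $u$ on $B$, and put $h:=\max_{k\in I}g_k$.
Off a null set, $1\le(Kr)^s[h(y)+h(y')]$ for all such pairs. Hence
$h\ge(Kr)^{-s}/2$ almost everywhere on $E$ or almost everywhere on $F$. It
follows that $\sum_{k\in I}\|g_k\|_{L^p(B)}^p\ge2^{-p}(Kr)^{-sp}\mu(E)$, which
bounds both mixed norms from below independently of $\{g_k\}$.
\end{proof}

In the uniformly perfect case, the function $u$ has two further properties.
First, for every $\gamma\in\rr$ we have $|u-\gamma|\ge1/2$ on $E$ or on $F$, so
\begin{equation}\label{far}
\mu(\{y\in B:|u(y)-\gamma|\ge1/2\})\ge\tau\mu(B).
\end{equation}
Second, $E$ and $F$ have positive measure, so for every representative
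$\tilde u$ of $u$,
\begin{equation}\label{jump}
\text{there are }y,y'\in B\text{ with }\tilde u(y)-\tilde u(y')=1
\text{ and }\rho(y,y')\le Kr.
\end{equation}
For $\gamma=0$, \eqref{far} holds in every space, since $u=1$ on $E$.

\subsection{The Non-Doubling Case}

\begin{proof}[Proof that each of {\rm(b)--(e)} implies {\rm(a)} in Theorem~\ref{main}]
Let $B$ be an admissible ball of radius $r$, and put
$\Theta:=(\mu(B)/r^Q)^{1/p}$. We must show that $\Theta\gtrsim1$. We insert the
function $u$ of Theorem~\ref{test} into the assumed inequality.

If (b) or (c) holds, take $\eta=1/p^*$. By \eqref{far} the left-hand side is at
least $\tau^{1/p^*}/2$, and by \eqref{key} the right-hand side is
$\ls\Theta\tau^{1/p^*}$. Hence $\Theta\gtrsim1$.

If (d) holds, then $p=Q/s$, and we take $\eta=1/(2p)$. Theorem~\ref{test} gives
$0<\|u\|_{\dA(\sigma B)}\le C\Theta\tau^\eta$. By \eqref{far} with
$\gamma=u_B$,
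\[
\tau\exp\bigg[\Big(\frac{c_1}{2C\Theta\tau^\eta}\Big)^\omega\bigg]\le c_2,
\qquad\text{so that}\qquad
\frac1\Theta\ls\tau^\eta\Big(\log\frac{c_2}\tau\Big)^{1/\omega}.
\]
Here $c_2\ge1$, and the last expression is bounded for $\tau\in(0,1]$.

If (e) holds, take $\eta=0$. Then \eqref{jump} and \eqref{key} give
$1\ls r^{s-Q/p}r^{-s}\mu(B)^{1/p}=\Theta$.
\end{proof}

Theorem~\ref{main} is now completely proved.

\begin{proof}[Proof that each of {\rm(b)--(e)} implies {\rm(a)} in Theorem~\ref{global}]
Estimate \eqref{key} controls the seminorm on all of $X$, so (d) and (e) are
treated exactly as above. For (b) or (c), take $\eta=1/p^*$. Since
$(\diam X)^{-s}\le r^{-s}$, \eqref{far} and \eqref{key} give
\[
(\tau\mu(B))^{1/p^*}\ls r^{-s}\mu(B)^{1/p}\tau^{1/p^*},
\]
that is, $r^s\ls\mu(B)^{s/Q}$. For (b), only the case $\gamma=0$ of
\eqref{far} is used, so uniform perfectness is not needed.
\end{proof}

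\subsection{The Doubling Case}

\begin{proof}[Proof that each of {\rm(b)--(d)} implies {\rm(a)} in Theorem~\ref{doubling}]
Let $B\subset B_0$ be balls with radii $r\le R$. If $r>\diam X$, then
$B=B_0=X$ and there is nothing to prove. Otherwise let $u$ be the function that
Theorem~\ref{test} attaches to $B$, and apply the assumed inequality on $B_0$,
using $\mu(\sigma B_0)\ge\mu(B_0)$. Under (b) or (c), with $\eta=1/p^*$,
\eqref{far} and \eqref{key} give
\[
(\tau\mu(B))^{1/p^*}\ls\mu(B_0)^{-s/Q}(R/r)^s\mu(B)^{1/p}\tau^{1/p^*}.
\]
Under (d), with $\eta=0$, \eqref{jump} and \eqref{key} give
\[
1\ls r^{s-Q/p}R^{Q/p}\mu(B_0)^{-1/p}\,r^{-s}\mu(B)^{1/p}.
\]
Each of these says that $\mu(B)\gtrsim(r/R)^Q\mu(B_0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADH26} R.~Alvarado, A.~Dughayshim and P.~Haj\l asz,
The Trudinger inequality is true for $M^{1,s}$ spaces, arXiv:2609.09101.

\bibitem{ADGK26} R.~Alvarado, M.~Dymek, P.~G\'orka and N.~Karak,
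Embeddings of variable Sobolev, Besov, and Triebel--Lizorkin spaces on metric
measure spaces, arXiv:2603.19111.

\bibitem{AGH20} R.~Alvarado, P.~G\'orka and P.~Haj\l asz,
Sobolev embedding for $M^{1,p}$ spaces is equivalent to a lower bound of the
measure, J. Funct. Anal. 279 (2020), 108628.

\bibitem{AYY} R.~Alvarado, D.~Yang and W.~Yuan,
Optimal embeddings for Triebel--Lizorkin and Besov spaces on quasi-metric
measure spaces, arXiv:2202.06389. Numbering refers to the version of February
2022.

\bibitem{C63} S.~Campanato, Propriet\`a di h\"olderianit\`a di alcune classi di
funzioni, Ann. Scuola Norm. Sup. Pisa (3) 17 (1963), 175--188.

\bibitem{F37} A.~H.~Frink, Distance functions and the metrization problem,
Bull. Amer. Math. Soc. 43 (1937), 133--142.

\bibitem{H96} P.~Haj\l asz, Sobolev spaces on an arbitrary metric space,
Potential Anal. 5 (1996), 403--415.

\bibitem{H03} P.~Haj\l asz, Sobolev spaces on metric-measure spaces,
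Contemp. Math. 338, Amer. Math. Soc., Providence, RI, 2003, 173--218.

\bibitem{HKT08} P.~Haj\l asz, P.~Koskela and H.~Tuominen,
Sobolev embeddings, extensions and measure density condition,
J. Funct. Anal. 254 (2008), 1217--1234.

\bibitem{He72} L.~I.~Hedberg, On certain convolution inequalities,
Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HIT16} T.~Heikkinen, L.~Ihnatsyeva and H.~Tuominen,
Measure density and extension of Besov and Triebel--Lizorkin functions,
J. Fourier Anal. Appl. 22 (2016), 334--382.

\bibitem{KMR15} L.~Korobenko, D.~Maldonado and C.~Rios,
From Sobolev inequality to doubling,
Proc. Amer. Math. Soc. 143 (2015), 4017--4028.

\bibitem{KYZ11} P.~Koskela, D.~Yang and Y.~Zhou,
Pointwise characterizations of Besov and Triebel--Lizorkin spaces and
quasiconformal mappings, Adv. Math. 226 (2011), 3579--3621.

\bibitem{M26} J.~Mart\'in, Oscillation inequalities, lower ball growth and
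Sobolev embeddings on metric measure spaces, arXiv:2606.26051.

\bibitem{MO21} J.~Mart\'in and W.~A.~Ortiz, Sobolev embeddings for fractional
Haj\l asz--Sobolev spaces in the setting of rearrangement invariant spaces,
arXiv:2104.12360.

\bibitem{MMMM13} D.~Mitrea, I.~Mitrea, M.~Mitrea and S.~Monniaux,
Groupoid Metrization Theory, Birkh\"auser/Springer, New York, 2013.

\bibitem{S06} V.~Schroeder, Quasi-metric and metric spaces,
Conform. Geom. Dyn. 10 (2006), 355--360.

\bibitem{T01} X.~Tolsa, BMO, $H^1$, and Calder\'on--Zygmund operators for non
doubling measures, Math. Ann. 319 (2001), 89--149.

\end{thebibliography}
\end{document}
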